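\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp thresholds for counting cycles in distance graphs on $\F_q^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\F_q^d$, $q$ odd, and join $x,y\in E$ when $\|x-y\|=t\ne0$. This graph was known to have $(1+o(1))|E|^nq^{-n}$ cycles of length $n$ once $|E|$ is much larger than $q^{\frac{d+1}{2}+\frac1{n-2}}$. For all $d\ge2$ and $n\ge5$ we lower the term $\frac1{n-2}$. In odd dimensions we obtain $\frac1{n-1}$, which is best possible, and in even dimensions we obtain $\frac1{2(n-3)}$. In even dimensions over prime fields we reach $\frac1{2(n-1)}$ for $n\ge8$, which is best possible for even $n$. The even-dimensional results also hold for the dot product graph. In odd dimensions the two graphs differ: for the dot product graph, $\frac1{n-2}$ is optimal for every even $n$.
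\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $q$ is a power of an odd prime, $d\ge2$, and $t\in\F_q$ is nonzero. A set $E\subset\F_q^d$ is the vertex set of two graphs. In the distance graph $\mathcal G_t^{dist}(E)$ we have $x\sim y$ when
$$\|x-y\|=(x_1-y_1)^2+\dots+(x_d-y_d)^2=t,$$
and in the dot product graph $\mathcal G_t^{prod}(E)$ we have $x\sim y$ when $x\cdot y=t$.

By results of Iosevich and Rudnev \cite{IR} and of Hart and Iosevich \cite{HI}, both graphs have about $|E|^2/q$ ordered adjacent pairs as soon as $|E|$ is much larger than $q^{\frac{d+1}2}$. Paths of a fixed length can be counted in the same range \cite{BCCHIP,IJM}. We therefore always write
\begin{equation}\label{K}
|E|=Kq^{\frac{d+1}{2}},\qquad K\ge1 .
\end{equation}
The constants implied by $\lesssim$, $\gtrsim$ and $\approx$ depend only on $d$ and on the cycle length $n$.

\begin{definition}
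Let $C_n^{dist}$, resp. $C_n^{prod}$, be the number of $(x_1,\dots,x_n)\in E^n$ with $x_1\sim x_2\sim\dots\sim x_n\sim x_1$ in the corresponding graph. Given $d$, $n$ and one of the graphs, we call $\theta\ge0$ \emph{admissible} if $C_n=(1+o(1))|E|^nq^{-n}$ as $K/q^{\theta}\to\infty$, uniformly in $q$, $t$ and $E$.
\end{definition}

Following work of Iosevich and Parshall \cite{IP}, Iosevich, Jardine and McDonald \cite{IJM} showed that for $n\ge4$ every $\theta>\frac1{n-2}$ is admissible. Pham, Senger, Tait and Thu \cite{PSTT} reached the endpoint by proving
\begin{equation}\label{old}
\left|C_n-\frac{|E|^n}{q^n}\right|\lesssim\frac{|E|^n}{q^n}\left(\frac1K+\frac{q}{K^{n-2}}\right),
\end{equation}
which to our knowledge is the best estimate available. Their argument applies to any graph with the same eigenvalue bounds. Using the geometry of spheres, we improve on it in every dimension.

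\begin{theorem}\label{main}
Let $\chi=1$ if $d$ is odd and $(-1)^{\frac{d-1}2}t$ is a square, and let $\chi=0$ otherwise. For $n\ge5$,
$$\left|C_n^{dist}-\frac{|E|^n}{q^n}\right|\lesssim\frac{|E|^n}{q^n}\left(\frac1K+\frac{q^{1/2}}{K^{n-3}}+\chi\frac{q}{K^{n-1}}\right).$$
In particular, $\frac1{n-1}$ is admissible for odd $d$, and $\frac1{2(n-3)}$ is admissible for even $d$.
\end{theorem}

\begin{theorem}\label{prod}
If $d$ is even and $n\ge5$, then
$$\left|C_n^{prod}-\frac{|E|^n}{q^n}\right|\lesssim\frac{|E|^n}{q^n}\left(\frac1K+\frac{q^{1/2}}{K^{n-3}}\right).$$
\end{theorem}

Over prime fields we can go further. The next result relies on the recent incidence theorems of Lewko \cite{Lewko} and Le \cite{Le}, which the two results above do not need.

\begin{theorem}\label{prime}
Let $q=p$ be prime, $d$ even and $n\ge7$. For both graphs,
$$\left|C_n-\frac{|E|^n}{p^n}\right|\lesssim\frac{|E|^n}{p^n}\left(\frac1K+\frac{p^{1/4}}{K^{n-9/2}}+\frac{p^{1/2}}{K^{n-1}}\right).$$
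In particular, $\frac1{2(n-1)}$ is admissible over prime fields when $n\ge8$.
\end{theorem}

One might hope that $\theta=0$ is admissible, since A. McDonald \cite{Mc} proved that even cycles of length at least $6$ exist once $K$ exceeds a constant. This is false, and several of the exponents above are exact.

\begin{theorem}\label{sharp}
Let $n\ge4$. In each case below, for all large $q$ of the stated form there are $t\ne0$ and $E\subset\F_q^d$ with $K\approx q^\theta$ and $C_n\ge\frac32|E|^nq^{-n}$.
\begin{enumerate}
\item[(a)] Distance graph, $d$ odd, $\theta=\frac1{n-1}$, where $n$ is even or $q$ is a power of $3$.
\item[(b)] Dot product graph, $d$ odd, $n$ even, $\theta=\frac1{n-2}$.
\item[(c)] Either graph, $d$ even, $n$ even, $\theta=\frac1{2(n-1)}$. For the distance graph, $n$ may also be odd if $q$ is a square.
\item[(d)] Dot product graph, $d$ even, $n=6$, $q$ a cube, $\theta=\frac16$.
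\item[(e)] Either graph, $d$ even, $n=4$, $\theta=\frac12$.
\end{enumerate}
\end{theorem}

The counts $C_n$ allow repeated vertices, but this does not affect our estimates.

\begin{definition}
Let $\mathcal N_n^{dist}$, resp. $\mathcal N_n^{prod}$, count the cycles whose $n$ vertices are distinct.
\end{definition}

\begin{theorem}\label{nondeg}
Theorems \ref{main}, \ref{prod} and \ref{prime} hold with $\mathcal N_n$ in place of $C_n$.
\end{theorem}

\begin{remark}
The least admissible exponent for the distance graph is thus $\frac1{n-1}$ for all odd $d$ and all $n\ge5$. For even $d$ over prime fields it is $\frac1{2(n-1)}$, for both graphs and all even $n\ge8$. The picture is not complete. For the distance graph with $d$ even and $q$ arbitrary, we only place the exponent between $\frac1{2(n-1)}$ and $\frac1{2(n-3)}$, although by (d) the upper value is exact for $6$-cycles in the dot product graph. We do not determine the prime field exponent for odd $n$, or for $n=6$ with $d$ even. For odd $d$, we neither improve \eqref{old} nor show it to be sharp for $C_4^{dist}$, or for $C_n^{prod}$ with $n$ odd.
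\end{remark}

All our upper bounds rest on the following estimate for $4$-cycles. It replaces the term $K^2q$ that \eqref{old} would give.

\begin{theorem}\label{four}
We have
$$C_4^{dist}\lesssim\big(K^4+K^3q^{1/2}+\chi Kq\big)q^{2d-2}.$$
If $d$ is even, then also $C_4^{prod}\lesssim(K^4+K^3q^{1/2})q^{2d-2}$.
\end{theorem}

For the distance graph, the $4$-cycles through a given edge whose diagonals have nonzero length correspond to incidences in a space of one dimension less, which saves a factor $q^{1/2}$. The other $4$-cycles are either comparable in number or concentrated on flats inside spheres. These flats matter only when $\chi=1$, and then we control them by a Kakeya-type estimate.

\section{Paths and Eigenvalues}

This section applies to both graphs. Put
$$\lambda=q^{\frac{d-1}2},\qquad h=q^{\frac{d-2}2},\qquad D=\frac{|E|}{q}=K\lambda .$$
Let $N(x)$ be the set of neighbors of $x$ in $E$, let $\deg x=|N(x)|$, and let $N(x,z)=N(x)\cap N(z)$. The sphere $S(x)=\{y\in\F_q^d:\|x-y\|=t\}$ has $q^{d-1}+O(\lambda)$ points, so $\deg x\lesssim\lambda^2$ in both graphs.

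\begin{theorem}[{\cite[Theorem 2.1]{BCCHIP}, \cite[Theorem 2.1]{CHIKR}}]\label{mixing}
For $f,g:\F_q^d\to\mathbb R$,
$$\Big|\sum_{x\sim y}f(x)g(y)-q^{-1}\sum_xf(x)\sum_yg(y)\Big|\lesssim\lambda\|f\|_2\|g\|_2 .$$
\end{theorem}

The references treat nonnegative functions, and the general case follows by taking positive and negative parts. In \cite{BCCHIP} the main term has $|S(0)|q^{-d}$ in place of $q^{-1}$, and the difference is absorbed by the right side.

Let $A$ be the adjacency matrix of the graph on $E$, with eigenvalues $\mu_1\ge\mu_2\ge\cdots$. By Theorem \ref{mixing}, $A$ is within $O(\lambda)$ in operator norm of the matrix with all entries $1/q$, whose eigenvalues are $D,0,\dots,0$. Weyl's inequality gives
\begin{equation}\label{weyl}
|\mu_1-D|\lesssim\lambda,\qquad|\mu_i|\lesssim\lambda\quad(i\ge2).
\end{equation}
Hence the number $\cP_k$ of walks $x_0\sim\dots\sim x_k$ in $E$ satisfies
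\begin{equation}\label{paths}
\cP_k\lesssim|E|D^k=qK^{k+1}\lambda^{k+1}\qquad(k\le5).
\end{equation}
In particular,
\begin{equation}\label{budget}
\frac{\cP_3}{q}+\frac{|E|\cP_2}{q^2}+h\cP_2\lesssim(K^4+K^3q^{1/2})\lambda^4 .
\end{equation}
Note also that, with sums over $E$,
$$C_4=\sum_{x,z}|N(x,z)|^2,\qquad\cP_2=\sum_{x,z}|N(x,z)|=\sum_y(\deg y)^2 .$$

\begin{lemma}\label{hyper}
Let $Y\subset\F_q^d\setminus\{0\}$ contain no two proportional vectors. Summing over the hyperplanes $H$ through the origin,
$$\sum_H\Big(|Y\cap H|-\frac{|Y|}q\Big)^2\le h^2|Y|.$$
\end{lemma}

\begin{proof}
For a uniformly random $u\in\F_q^d$, the events $u\cdot y=0$, $y\in Y$, have probability $1/q$ and are pairwise independent. So $\sum_u(|Y\cap u^\perp|-|Y|/q)^2=(q-1)q^{d-2}|Y|$. Each $H$ equals $u^\perp$ for $q-1$ vectors $u$.
\end{proof}

\section{Four-Cycles on the Distance Graph of $E$}

\begin{definition}
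A pair $(y,w)$ is \emph{null} if $\|y-w\|=0$; this includes $y=w$. A \emph{null flat} is an affine subspace all of whose pairs are null, that is, a translate of a totally isotropic subspace.
\end{definition}

For each $x$, the function $w\mapsto\|w-x\|$ is affine on a null flat. We use standard facts on quadratic forms over $\F_q$, for which see \cite{BVM}.

\begin{lemma}\label{generic}
The number of cycles $(x,y,z,w)$ in which neither $(x,z)$ nor $(y,w)$ is null is at most $\cP_3/q+h\cP_2$.
\end{lemma}

\begin{proof}
Fix $x\sim y$ and put
$$Y=\{w-y:w\in N(x),\ \|w-y\|\ne0\},\qquad Z=\{z-x:z\in N(y),\ \|z-x\|\ne0\}.$$
If $\|u\|\ne0$, then $\|y+su-x\|=t$ is a quadratic equation in $s$ with the root $0$, so it has at most one other root. Thus $Y$ contains no two proportional vectors, and neither does $Z$. For $w\in N(x)$ and $z\in N(y)$ we have
$$\|z-w\|=t-2(z-x)\cdot(w-y).$$
By Lemma \ref{hyper} and Cauchy--Schwarz, the number of ways to complete the cycle is
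$$\sum_{u\in Z}|Y\cap u^\perp|\le\frac{|Y||Z|}q+h\sqrt{|Y||Z|}\le\frac{\deg x\deg y}{q}+h\,\frac{\deg x+\deg y}2 .$$
Now sum over $x\sim y$.
\end{proof}

The next lemma adapts an argument of Gavinsky and Lovett \cite{GL} on sparse matrices of low rank.

\begin{lemma}\label{dichotomy}
Let $\epsilon=\frac1{8(d+2)}$. If $Z\subset\F_q^d$ has fewer than $\epsilon|Z|^2$ ordered pairs that are not null, then some subset of $Z$ of size at least $|Z|/4$ spans a null flat.
\end{lemma}

\begin{proof}
The matrix $(\|y-w\|)_{y,w\in Z}$ has rank at most $d+2$. Let $Z_1$ index the rows with at most $2\epsilon|Z|$ nonzero entries, so that $|Z_1|\ge|Z|/2$. These rows are spanned by at most $d+2$ of them. Hence they all vanish outside a set $Z_2$ of at most $2(d+2)\epsilon|Z|=|Z|/4$ columns. All pairs in $Z_1\setminus Z_2$ are null. Since $q$ is odd, the differences of these points are mutually orthogonal, so their affine span is a null flat.
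\end{proof}

For the next three lemmas let $d=2m+1$, so that $\lambda=q^m$.

\begin{lemma}\label{adjacent}
Among any $L$ null $m$-flats, the number of ordered pairs meeting in an $(m-1)$-flat is $\lesssim qL+L^{5/3}$.
\end{lemma}

\begin{proof}
Give $\F_q\times\F_q^d\times\F_q$ the nondegenerate form $(a,u,b)\mapsto\|u\|-ab$. Its maximal totally isotropic subspaces have dimension $m+1$, and we call them generators. Two generators are \emph{neighbors} if they meet in dimension $m$. The map $x\mapsto(1,x,\|x\|)$ is affine on a null $m$-flat, and the image spans a generator which determines the flat. Flats meeting in an $(m-1)$-flat give neighbors. We need two facts.

(i) A totally isotropic $m$-dimensional subspace $H$ lies in $q+1$ generators. They correspond to the points of a nondegenerate conic in $H^\perp/H$.

(ii) Let $G_1,G_2$ be generators with $R=G_1\cap G_2$ of codimension $j\in\{1,2\}$ in each. Then $W=G_1+G_2$ contains at most $2q+2$ generators, and at most two of these contain a given $m$-dimensional subspace. Indeed, by maximality, $R$ is the radical of $W$ and lies in every generator inside $W$. The space $W/R$ is hyperbolic of dimension $2j$. If $j=1$, there are only two generators in $W$. If $j=2$, they correspond to the $2q+2$ lines of a hyperbolic quadric surface. Two such lines pass through each point of the surface, and an $m$-dimensional subspace cannot lie in $R$.

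Suppose that one of our $L$ generators, $G$, has $r(G)$ neighbors among them. Choose such neighbors $G_1,G_2,G_3$ in turn, with $G\cap G_2\ne G\cap G_1$ and $G_3\not\subset W=G_1+G_2$. By (i) and (ii) there are at least $(r(G)-2q-2)_+^3$ choices. We have $G=(G\cap G_1)+(G\cap G_2)\subset W$. So $G_3\cap W$ is a proper subspace of $G_3$ containing $G_3\cap G$, and the two are equal. By (ii), each triple arises from at most two $G$. Therefore
$$\sum_G(r(G)-2q-2)_+^3\le2L^3,$$
and H\"older's inequality gives $\sum_Gr(G)\le(2q+2)L+2^{1/3}L^{5/3}$.
\end{proof}

We insert this bound into C\'ordoba's $L^2$ argument for the Kakeya problem.

\begin{lemma}\label{kakeya}
If $\delta\ge(2K/q)^{1/2}$, the number $L$ of null $m$-flats $F$ with $|E\cap F|\ge\delta\lambda$ satisfies
$$L\lesssim Kq\delta^{-2}+K^3\delta^{-6}.$$
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and Lemma \ref{adjacent}, there is a constant $C$ with
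$$(\delta\lambda L)^2\le|E|\sum_{F,F'}|F\cap F'|\le Kq\lambda\Big(\lambda L+C\frac\lambda q(qL+L^{5/3})+\frac{\lambda}{q^2}L^2\Big).$$
Thus $\delta^2L\le(C+1)Kq+CKL^{2/3}+KL/q$. The last term is at most $\delta^2L/2$, and the claim follows.
\end{proof}

\begin{lemma}\label{local}
Let $s(x)=q^{m-1}+\frac{\deg x}q$, and let $\mathcal F(x)$ be the set of null $m$-flats $F\subset S(x)$ with $|E\cap F|>s(x)$. Then
$$\sum_{F\in\mathcal F(x)}|E\cap F|\le3\deg x .$$
\end{lemma}

\begin{proof}
The projective closure of $S(x)$ is a nondegenerate quadric in $\mathbb P^{2m+1}$. The projective $m$-spaces on it fall into two classes, and two members of one class meet in even codimension. So distinct flats of one class share at most $q^{m-2}$ points. Suppose that one class contains $L$ flats of $\mathcal F(x)$ and contributes $I$ to the sum. Then $L\le I/s(x)$ and $s(x)^2\ge4q^{m-2}\deg x$. By Cauchy--Schwarz on $N(x)$,
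$$I^2\le(I+L^2q^{m-2})\deg x\le I\deg x+I^2/4 .$$
Hence $I\le\frac43\deg x$ for each class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four} for the distance graph]
Here $d\ge2$ is arbitrary. Call $(x,z)\in E^2$ \emph{exceptional} if there is a null flat $F\subset S(x)\cap S(z)$ with $|N(x,z)|\le4|E\cap F|$. Let $\Sigma$ be the sum of $|N(x,z)|^2$ over the exceptional pairs. A null flat spanned by points of a sphere lies in that sphere. So by Lemma \ref{dichotomy}, if $(x,z)$ is not exceptional, then at least $\epsilon|N(x,z)|^2$ pairs in $N(x,z)$ are not null.

Let $C'$ count the cycles $(x,y,z,w)$ with $(y,w)$ not null, and let $C''$ count those in Lemma \ref{generic}. We have just shown that $C_4\le\Sigma+\epsilon^{-1}C'$. By symmetry, $C'$ is the sum of $|N(x,z)|^2$ over the pairs $(x,z)$ that are not null, so in the same way $C'\le\Sigma+\epsilon^{-1}C''$. Consequently
$$C_4\lesssim\Sigma+\cP_3/q+h\cP_2 ,$$
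and by \eqref{budget} it remains to bound $\Sigma$.

Let $F=y+V$ be a null flat. Then $F\subset S(x)$ if and only if $\|y-x\|=t$ and $V\subset(y-x)^\perp$. In that case $(y-x)^\perp$ is nondegenerate of dimension $d-1$, so $\dim V\le\frac{d-1}2$. Equality makes $(y-x)^\perp$ hyperbolic, and comparing discriminants gives $\chi=1$. If $\chi=0$, it follows that $|F|\le h$ and $\Sigma\le4h\cP_2$, as required.

Now let $\chi=1$ and $d=2m+1$. For a null $m$-flat $F=y+V$ we can write $V^\perp=V\oplus\F_qe$ with $\|e\|=t$. Then $F\subset S(x)$ exactly when $x$ lies in
$$F^*=(F+e)\cup(F-e).$$
The pairs with $|N(x,z)|\le4s(x)$ contribute at most
$$4\sum_{x,z}s(x)|N(x,z)|=4q^{m-1}\cP_2+4\cP_3/q$$
to $\Sigma$, which is covered by \eqref{budget}. For any other exceptional pair, the flat $F$ has more than $s(x)$ points of $E$. It therefore has dimension $m$ and belongs to $\mathcal F(x)$, and $z\in F^*$. These pairs contribute at most
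\begin{equation}\label{flats}
16\sum_{x\in E}\sum_{F\in\mathcal F(x)}|E\cap F|^2|E\cap F^*|.
\end{equation}
Put $\delta_F=|E\cap F|/\lambda$, $\bar\delta_F=\max(\delta_F,\delta_{F+e},\delta_{F-e})$ and $\delta_0=(2K)^{1/2}q^{-1/4}$. By Lemma \ref{local} and \eqref{paths}, the terms of \eqref{flats} with $\bar\delta_F\le\delta_0$ sum to
$$\lesssim\delta_0^2\lambda^2\cP_1\lesssim K^3q^{1/2}\lambda^4 .$$
For the other terms we sum first over $x\in E\cap F^*$, and then apply Lemma \ref{kakeya} with $\delta=2^j\delta_0\le1$, $j\ge0$. Their total is
$$\lesssim\lambda^4\sum_{\bar\delta_F>\delta_0}\bar\delta_F^4\le3\lambda^4\sum_{\delta_F>\delta_0}\delta_F^4\lesssim\lambda^4\sum_\delta\big(Kq\delta^2+K^3\delta^{-2}\big)\lesssim(Kq+K^2q^{1/2})\lambda^4 .$$
\end{proof}

\section{Four-Cycles on the Dot Product Graph of $E$}

In this section $d=2m$, so $h=q^{m-1}$. The main difficulty now comes from lines containing many points of $E$. The following lemma is in the spirit of the radial projection estimates of Bright, Lund and Pham \cite{BLP}.

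\begin{lemma}\label{rich}
For $Z\subset\F_q^d$, at most $16h|Z|$ ordered pairs of distinct points of $Z$ span a line containing at least $2|Z|/h$ points of $Z$.
\end{lemma}

\begin{proof}
There are no such pairs unless $m\ge2$ and $|Z|\le q^m$. For a linear map $\pi:\F_q^d\to\F_q^m$ put $f(u)=|Z\cap\pi^{-1}(u)|$. The average of $\|f\|_2^2$ over $\pi$ is at most $|Z|+|Z|^2q^{-m}$, so we may fix $\pi$ with $\|f\|_2^2\le2|Z|$. Each point of $\F_q^m$ is on $r=\frac{q^m-1}{q-1}\in[h,2h]$ lines, and there are $rh$ lines in all. With $f(\ell)=\sum_{u\in\ell}f(u)$,
$$\sum_\ell\Big(f(\ell)-\frac{|Z|}h\Big)^2=|Z|^2+(r-1)\|f\|_2^2-\frac rh|Z|^2\le4h|Z|.$$
Each pair in question is mapped into a line with $f(\ell)\ge2|Z|/h$. The sum of $f(\ell)^2$ over these lines is at most $16h|Z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four} for the dot product graph]
For $y\ne w$ let $k(y,w)$ be the number of points of $E$ on the line through $y$ and $w$. If $y,w\in N(x,z)$, then all these points lie in $N(x,z)$. Lemma \ref{rich} therefore gives $C_4\le17h\cP_2+C'$, where $C'$ counts the cycles $(x,y,z,w)$ with $y\ne w$ and $k(y,w)<2|N(x,z)|/h$.

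Fix $y$, and for $i\ge1$ put
$$W_i=\{w\in E\setminus\{y\}:2^i\le k(y,w)<2^{i+1}\},\qquad Y_i=\{x\in N(y):\deg x>2^{i-1}h\}.$$
If a cycle counted by $C'$ has $w\in W_i$, then $x,z\in Y_i\cap(w-y)^\perp$. Since $t\neq0$, Lemma \ref{hyper} applies to $Y_i$. Each hyperplane equals $(w-y)^\perp$ for fewer than $2^{i+1}$ points $w\in W_i$. Hence
$$\sum_{w\in W_i}|Y_i\cap(w-y)^\perp|^2\le2|W_i|\frac{(\deg y)^2}{q^2}+2^{i+2}h^2|Y_i|.$$
Summing over $i$ and $y$, we get
$$C'\le\frac{2|E|\cP_2}{q^2}+h^2\sum_{x\in E}\deg x\sum_{2^{i-1}h<\deg x}2^{i+2}\le\frac{2|E|\cP_2}{q^2}+16h\cP_2 .$$
Now apply \eqref{budget}.
\end{proof}

\section{Proof of the Main Theorems}

Put $R_n=\sum_{i\ge2}|\mu_i|^n$. Since $C_n=\tr A^n$, \eqref{weyl} gives
\begin{equation}\label{reduction}
|C_n-D^n|\lesssim\frac{D^n}K+R_n .
\end{equation}

\begin{proof}[Proof of Theorems \ref{main} and \ref{prod}]
By \eqref{weyl} and Theorem \ref{four},
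$$R_n\lesssim\lambda^{n-4}C_4\lesssim D^n\left(\frac1{K^{n-4}}+\frac{q^{1/2}}{K^{n-3}}+\chi\frac q{K^{n-1}}\right).$$
As $n\ge5$, both theorems follow from \eqref{reduction}.
\end{proof}

For the rest of this section $q=p$ is prime and $d=2m$. We use the following planar estimate. For the first relation it is due to Lewko \cite{Lewko}; see also Miao and Xie \cite{MX}. For the second it is a special case of Le's theorem \cite{Le} on $K_{k,k}$-free algebraic graphs in the plane, since two distinct circles of the same nonzero radius share at most two points.

\begin{theorem}[\cite{Lewko,Le}]\label{planar}
On $\F_p^2$ consider the relation $u\cdot v=t$, or the relation $Q(u-v)=t$ with $Q$ a nondegenerate quadratic form. For $X,Y\subset\F_p^2$, the number of related pairs in $X\times Y$ is
$$\lesssim(|X||Y|)^{2/3}+|X|+|Y|+\frac{|X||Y|}p .$$
\end{theorem}

We transfer this estimate to all even dimensions by taking random planar sections. For distances, these sections were introduced by Pham, Shen and Xue \cite{PSX}, who used them to bound distance sets from below. Write $e(X,Y)$ for the number of $(x,y)\in X\times Y$ with $x\sim y$.

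\begin{lemma}\label{lift}
For both graphs and all $X,Y\subset\F_p^d$,
$$e(X,Y)\lesssim(h|X||Y|)^{2/3}+h(|X|+|Y|)+\frac{|X||Y|}p .$$
\end{lemma}

\begin{proof}
We may assume $m\ge2$. Let $X_1$ be the set of points of $X$ with more than $p^m$ neighbors in $Y$. Then $|X_1|\le e(X_1,Y)p^{-m}$, so Theorem \ref{mixing} gives $e(X_1,Y)\lesssim|X||Y|/p+h|Y|$. We discard $X_1$, the analogous subset of $Y$, and all points without neighbors. All degrees between $X$ and $Y$ are now at most $p^m$. We may also assume $|X|,|Y|\ge h$, since otherwise the lemma is trivial. Put $I=e(X,Y)$.

We will construct random sets $X'\subset X$, $Y'\subset Y$ and maps $\pi:X'\to\F_p^2$, $\pi':Y'\to\F_p^2$ such that $x\sim y$ exactly when $\pi x$ and $\pi'y$ satisfy a relation from Theorem \ref{planar}. They will have the following properties.
\begin{enumerate}
\item[(i)] $\Ex|X'|\le|X|/h$, $\Ex|Y'|\le|Y|/h$ and $\Ex|X'||Y'|\lesssim|X||Y|/h^2$.
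\item[(ii)] Each adjacent pair in $X\times Y$ lies in $X'\times Y'$ with probability $\approx h^{-2}$.
\item[(iii)] The expected number of $(x,x',y)\in X'\times X'\times Y'$ with $x\sim y$, $x\ne x'$ and $\pi x=\pi x'$ is $\lesssim I/h^2$, and likewise with $X$ and $Y$ exchanged.
\end{enumerate}
Assume this for now. Let $a=|\pi^{-1}(u)|$ and $b=|\pi'^{-1}(v)|$, and let sums run over the related pairs $(u,v)\in\pi X'\times\pi'Y'$. By (ii), (iii) and H\"older's inequality,
$$\frac I{h^2}\approx\Ex\sum ab\le\Big(\Ex\sum a^2b\cdot\Ex\sum ab^2\cdot\Ex\sum1\Big)^{1/3}\lesssim\Big(\frac I{h^2}\Big)^{2/3}\Big(\Ex\sum1\Big)^{1/3}.$$
So $I\lesssim h^2\,\Ex\sum1$. The lemma then follows from Theorem \ref{planar}, (i) and Jensen's inequality.

\emph{Distances.} Choose uniformly a totally isotropic subspace $U$ of dimension $m-1$, and then one of the $h$ cosets $P$ of $U^\perp$. Put $X'=X\cap P$ and $Y'=Y\cap P$. Both maps translate $P$ to $U^\perp$ and then project to the nondegenerate plane $U^\perp/U$.

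By Witt's theorem, the orthogonal group is transitive on the nonzero vectors of any given length, of which there are $\approx p^{2m-1}$. At most $2ph$ of them lie in $U^\perp$, and at least $(p-1)h$ do if the length is $t$. So two distinct points both lie in $P$ with probability $\lesssim h^{-2}$, and with probability $\approx h^{-2}$ if they are adjacent. This gives (ii). It also gives (i), since equal pairs contribute at most $|X|/h\le|X||Y|/h^2$.

Condition on $x,y\in P$, where $x\sim y$. Then $U$ is uniform among the totally isotropic $(m-1)$-spaces in $(x-y)^\perp$. This nondegenerate space has $h^2-1$ nonzero vectors of length $0$, so a given one lies in $U$ with probability at most $1/h$. A triple in (iii) has $x'\sim y$ and $x'-x\in U$. It thus suffices to show that for each $y\in Y$ the set $Z=X\cap S(y)$ has $\lesssim h|Z|$ null pairs.

Two distinct points of $S(y)$ form a null pair exactly when they are collinear on its projective closure, a nondegenerate quadric in $\mathbb P^{2m}$. The collinearity graph of this quadric is strongly regular, with density less than $1/p$ and nontrivial eigenvalues $\pm h-1$ (see \cite{BVM}). By the expander mixing lemma, $Z$ has at most $|Z|^2/p+h|Z|$ null pairs. As $|Z|\le p^m$, (iii) follows.

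\emph{Dot products.} Here $0\notin X\cup Y$. Split vectors into three blocks of sizes $m-1$, $2$, $m-1$, and choose $g\in GL_d(\F_p)$ uniformly. Keep $x$ if the first block of $gx$ vanishes, and keep $y$ if the third block of $g^{-T}y$ vanishes. Let $\pi x$ and $\pi'y$ be the middle blocks of these vectors, so that $x\cdot y=\pi x\cdot\pi'y$.

The pair $(gx,g^{-T}y)$ is uniform among the $\approx p^{4m-1}$ pairs of nonzero vectors with dot product $x\cdot y$. At most $2p^3h^2$ of these have both required blocks zero, and exactly $(p^3-p)h^2$ do if $x\cdot y=t$. Also, each of $gx$ and $g^{-T}y$ is a uniform nonzero vector. This gives (i) and (ii).

Now let $x\ne x'$ be neighbors of $y$, and condition on $gx$ and $g^{-T}y$. Then $g(x'-x)$ is uniform among the $p^{2m-1}-1$ nonzero vectors orthogonal to $g^{-T}y$. For a triple in (iii) it must be supported on the third block, which has probability at most $p^{-m}$. There are at most $p^m$ choices of $x'$, so (iii) holds. In both constructions the statement with $X$ and $Y$ exchanged follows by symmetry.
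\end{proof}

\begin{lemma}\label{functional}
Let $B$ be the adjacency matrix of a subgraph with all degrees at most $\Delta$. For nonnegative $f,g$ on $E$,
$$\langle Bf,g\rangle\lesssim\frac{\|f\|_1\|g\|_1}p+h^{2/3}\big(\|f\|_1\|g\|_1\big)^{1/3}\big(\|f\|_2\|g\|_2\big)^{2/3}+(h\Delta)^{1/2}\|f\|_2\|g\|_2 .$$
\end{lemma}

\begin{proof}
List the points of $E$ in decreasing order of $f$. Let $X_i$ consist of those in positions $2^i,\dots,2^{i+1}-1$, and let $a_i$ be the largest value of $f$ on $X_i$. Then $\sum2^ia_i\lesssim\|f\|_1$ and $\sum2^ia_i^2\lesssim\|f\|_2^2$. Moreover,
$$\sum_i2^{2i/3}a_i\le\sum_i\min\big(2^{-i/3}\|f\|_1,2^{i/6}\|f\|_2\big)\lesssim\|f\|_1^{1/3}\|f\|_2^{2/3}.$$
Define $Y_j$ and $b_j$ from $g$ in the same way. Lemma \ref{lift} and the bound $\langle B1_{X_i},1_{Y_j}\rangle\le\Delta2^{\min(i,j)}$ give
$$\langle B1_{X_i},1_{Y_j}\rangle\lesssim\frac{2^{i+j}}p+(h2^{i+j})^{2/3}+2^{\frac{i+j}2}\kappa_{i-j},\qquad\kappa_l=\min\big(h2^{|l|/2},\Delta2^{-|l|/2}\big).$$
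Multiply by $a_ib_j$ and sum. For the last term, use Cauchy--Schwarz for each fixed $i-j$, together with $\sum_l\kappa_l\lesssim(h\Delta)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
If $K>p^{1/2}$, the proof of Theorems \ref{main} and \ref{prod} already gives $R_n\lesssim D^n/K$. So assume $K\le p^{1/2}$. Then $D^2\le Kp^{1/2}\lambda^2=h|E|$.

We first remove the vertices of large degree. Let $\Delta=C_0(h|E|)^{1/2}$ with $C_0$ a large constant, let $X$ be the set of vertices of degree greater than $\Delta$, and put $I=e(X,E)$. Since $|X|\le I/\Delta$, Lemma \ref{lift} gives
$$I\lesssim I^{2/3}(h|E|)^{1/3}+h|E|+I/C_0 .$$
For $C_0$ large enough we conclude that $I\lesssim h|E|$. Let $B$ be obtained from $A$ by replacing the rows and columns indexed by $X$ with zeros. Then
\begin{equation}\label{HS}
\tr\big((A-B)^2\big)\le2I\lesssim Kp^{1/2}\lambda^2 .
\end{equation}

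Next we bound $T_6$, where $T_j=\tr B^j$. Apply Lemma \ref{functional} with $f=B^21_{\{x\}}$ and $g=B^31_{\{x\}}$, and sum over $x\in E$. We have $\sum_x\|f\|_1\|g\|_1\le\cP_5$, $\sum_x\|f\|_2^2=T_4$ and $\sum_x\langle Bf,g\rangle=\sum_x\|g\|_2^2=T_6$. H\"older's inequality yields
$$T_6\lesssim\cP_5/p+h^{2/3}(\cP_5T_4T_6)^{1/3}+(h\Delta T_4T_6)^{1/2}.$$
By Theorem \ref{four}, $T_4\le C_4\lesssim K^3p^{1/2}\lambda^4$. Using \eqref{paths} and $h=p^{-1/2}\lambda$, we get
\begin{equation}\label{six}
T_6\lesssim\cP_5/p+h(\cP_5T_4)^{1/2}+h\Delta T_4\lesssim(K^6+K^{9/2}p^{1/4})\lambda^6 .
\end{equation}

Let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of $B$. The Hoffman--Wielandt inequality states that $\sum_i(\mu_i-\nu_i)^2\le\tr((A-B)^2)$. For each $i\ge2$ we have $|\mu_i|\le2\max(|\nu_i|,|\mu_i-\nu_i|)$, so by \eqref{weyl},
$$|\mu_i|^n\lesssim\lambda^{n-6}\nu_i^6+\lambda^{n-2}(\mu_i-\nu_i)^2 .$$
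Now \eqref{HS} and \eqref{six} give $R_n\lesssim(K^6+K^{9/2}p^{1/4}+Kp^{1/2})\lambda^n$, and the estimate follows from \eqref{reduction}. For the last assertion, note that $\frac1{4n-18}\le\frac1{2(n-1)}$ when $n\ge8$.
\end{proof}

\section{Counting Non-Degenerate Cycles}

\begin{proof}[Proof of Theorem \ref{nondeg}]
Each of the three theorems was proved by bounding the right side of \eqref{reduction}. It is therefore enough to show that $C_n-\mathcal N_n\lesssim D^n/K+R_n$. A cycle that repeats a vertex splits into two closed walks at that vertex, so
$$C_n-\mathcal N_n\le n\sum_{a=1}^{n-1}\sum_{x\in E}A^a(x,x)A^{n-a}(x,x).$$
Let $v_i$ be orthonormal eigenvectors of $A$ for the $\mu_i$. Then $A^a(x,x)\le\sigma_a(x)+\rho_a(x)$, where
$$\sigma_a(x)=\mu_1^av_1(x)^2,\qquad\rho_a(x)=\sum_{i\ge2}|\mu_i|^av_i(x)^2 .$$
We have $\mu_1|v_1(x)|=|Av_1(x)|\le(\deg x)^{1/2}\lesssim\lambda$ and $\sum_iv_i(x)^2=1$. So $\sigma_a(x)$ and $\rho_a(x)$ are both $\lesssim\lambda D^{a-1}$. Since $\sum_x\sigma_a(x)\lesssim D^a$, the products containing a factor $\sigma$ contribute $\lesssim\lambda D^{n-1}=D^n/K$. Finally, H\"older's inequality gives $\rho_a(x)\le\rho_n(x)^{a/n}$, and hence $\sum_x\rho_a(x)\rho_{n-a}(x)\le\sum_x\rho_n(x)=R_n$.
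\end{proof}

\section{Sharpness of the Exponents}

Our examples use totally isotropic subspaces, as do those of Hart, Iosevich, Koh and Rudnev \cite{HIKR} for the distance problem. Let $d_0\in\{2,3\}$ have the parity of $d$. Take a totally isotropic subspace $U$ of dimension $\frac{d-d_0}2$, and write $U^\perp=U\oplus\Pi$. Then $\Pi$ is nondegenerate of dimension $d_0$, and adjacency in $U^\perp$ depends only on the components in $\Pi$, for either graph. Passing from $E_0\subset\Pi$ to $E_0+U\subset\F_q^d$ multiplies the size of the set by $|U|$ and $C_n$ by $|U|^n$. It changes neither $K$ nor $C_n/D^n$, so we are free to work in $\Pi$.

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Let $d=2m+1$, let $V$ be totally isotropic of dimension $m$, take $e\in V^\perp\setminus V$, and put $t=\|e\|\neq0$. Let $E$ be a union of $K=\lfloor(q/2)^{1/(n-1)}\rfloor$ cosets of $V^\perp$, so that \eqref{K} holds. By hypothesis there are signs $\epsilon_1,\dots,\epsilon_n$ with sum $0$ in $\F_q$. Starting anywhere in $E$, the steps $\epsilon_ie+v_i$ with $v_i\in V$ and $\sum v_i=0$ form a cycle. Hence $C_n\ge|E|\lambda^{n-1}=qK^{1-n}D^n\ge2D^n$.

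(b) Choose a basis $u,u',e$ of $\Pi$ such that $u$ and $u'$ have length $0$ and are orthogonal to $e$, and $u\cdot u'=e\cdot e$. Put $t=e\cdot e$. Fix $\mathcal A\subset\F_q$ of size $M=\lfloor(q/2)^{1/(n-2)}\rfloor$, and let
$$E=\{\alpha u+\beta u'+(1+a\beta)e:\ a\in\mathcal A,\ \alpha\in\F_q,\ \beta\in\F_q^*\}.$$
Then $D=M(q-1)$ and $K\approx M$. The points with parameters $(a,\alpha,\beta)$ and $(a',\alpha',\beta')$ are adjacent exactly when
$$\frac{\alpha+a'}{\beta}+\frac{\alpha'+a}{\beta'}+aa'=0 .$$
Fixing $a$, $a'$ and the value of the first fraction gives two sets of $q-1$ points that are completely joined to each other. A cycle alternating between these sets determines all three choices. So $C_n\ge M^2q(q-1)^n\ge2D^n$.

(c) Let $M=\lfloor cq^{n/(2n-2)}\rfloor$ with $c>0$ small. Every nonzero point of the plane $\Pi$ has between $q-1$ and $q+1$ neighbors in $\Pi$. Let $E\subset\Pi$ have $M(q+2)$ points and contain $M$ nonzero points together with all their neighbors. Then $K\approx q^{1/(2n-2)}$ and $D\le2M$. For even $n$, the walks that return to one of these $M$ points at every second step give $C_n\ge M(q-1)^{n/2}$. This exceeds $2D^n$ if $c$ is small.

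For the distance graph with $n$ odd and $q=r^2$, let $t=1$ and let $E$ be a union of $M$ cosets of $\F_r^d$ in $\F_q^d$. Then $K=M/r$ and $D=Mr^{d-2}$. By Theorem \ref{main} over $\F_r$, each coset contains $\gtrsim r^{(d-1)n}$ cycles. So $C_n/D^n\gtrsim r^nM^{1-n}$, which is again large when $c$ is small.

(d) Let $q=s^3$, and let $\mathcal A\subset\F_q$ be a two-dimensional $\F_s$-subspace. Take an orthogonal basis $u,e$ of $\Pi$, put $t=e\cdot e$, and write $u\cdot u=\gamma t$. Let
$$E=\Big\{\frac by\,u+\Big(1+\frac1y\Big)e:\ b\in\mathcal A,\ y\in\F_q^*\Big\}.$$
Then $D<s^2$ and $K\approx q^{1/6}$, and adjacency means $y+y'+1+\gamma bb'=0$. Every $(b_1,\dots,b_6)\in\mathcal A^6$ with $\sum_i(-1)^ib_ib_{i+1}=0$, indices modulo $6$, gives at least $q-6$ cycles. This condition can be written as
$$(b_2-b_6)(b_1-b_3)=(b_6-b_4)(b_3-b_5).$$
Each solution of $w_1w_2=w_3w_4$ in $\mathcal A$ thus gives $s^4$ such sextuples. There are at least $(2-o(1))s^5$ solutions: take $w_1,w_2$ independent over $\F_s$, and $\{w_3,w_4\}=\{\kappa w_1,\kappa^{-1}w_2\}$ with $\kappa\in\F_s^*$. Hence $C_6\ge(2-o(1))s^{12}\ge(2-o(1))D^6$.

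(e) As in \cite{PSTT}, take the whole plane $E=\Pi$, so that $K=q^{1/2}$ and $D=q$. The cycles with $x_1=x_3$ or $x_2=x_4$ already number $2\cP_2-\cP_1=(2-o(1))q^4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCHIP} M. Bennett, J. Chapman, D. Covert, D. Hart, A. Iosevich and J. Pakianathan, \emph{Long paths in the distance graph over large subsets of vector spaces over finite fields}, J. Korean Math. Soc. \textbf{53} (2016).

\bibitem{BLP} P. Bright, B. Lund and T. Pham, \emph{On a radial projection conjecture and pinned directions in finite spaces}, preprint (2023).

\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022, Chapters 2 and 3.

\bibitem{CHIKR} D. Covert, D. Hart, A. Iosevich, D. Koh and M. Rudnev, \emph{Generalized incidence theorems, homogeneous forms and sum-product estimates in finite fields}, European J. Combin. \textbf{31} (2010).

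\bibitem{GL} D. Gavinsky and S. Lovett, \emph{En route to the log-rank conjecture: new reductions and equivalent formulations}, Proceedings of ICALP 2014.

\bibitem{HI} D. Hart and A. Iosevich, \emph{Sums and products in finite fields: an integral geometric viewpoint}, Contemp. Math. \textbf{464} (2008).

\bibitem{HIKR} D. Hart, A. Iosevich, D. Koh and M. Rudnev, \emph{Averages over hyperplanes, sum-product theory in vector spaces over finite fields and the Erd\H{o}s--Falconer distance conjecture}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3255--3275.

\bibitem{IJM} A. Iosevich, G. Jardine and B. McDonald, \emph{Cycles of arbitrary length in distance graphs on $\F_q^d$}, arXiv:2101.00748.

\bibitem{IP} A. Iosevich and H. Parshall, \emph{Embedding distance graphs in finite field vector spaces}, arXiv:1802.06460.

\bibitem{IR} A. Iosevich and M. Rudnev, \emph{Erd\H{o}s distance problem in vector spaces over finite fields}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6127--6142.

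\bibitem{Le} Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields}, arXiv:2609.33327.

\bibitem{Lewko} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{Mc} A. McDonald, \emph{Extremal graph theory and point configurations in Ahlfors--David regular sets}, arXiv:2604.01381.

\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{PSTT} T. Pham, S. Senger, M. Tait and V. T. H. Thu, \emph{Geometric structures in pseudo-random graphs}, arXiv:2208.04399.

\bibitem{PSX} T. Pham, C.-Y. Shen and B. Xue, \emph{On Erd\H{o}s--Falconer distance problem in even dimensions}, arXiv:2607.17324.

\end{thebibliography}

\end{document}
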